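\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\calY}{\mathcal Y}
\newcommand{\scrH}{\mathscr H}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfS}{\mathbf S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\GD}{\varGamma_{\mathrm D}}
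\newcommand{\dd}{\,\mathrm d}
\newcommand{\pl}{\partial}
\newcommand{\Vdots}{\,\vdots\,}
\newcommand{\STEP}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\noindent{\LARGE\bfseries Uniqueness and approach to equilibrium in\\[0.25em]
Kelvin-Voigt rheology at large strains}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract}: We study quasistatic viscoelasticity of second-grade
materials with frame-indifferent viscous stress and with a nonconvex stored
energy that blows up under total compression. Global weak solutions are known
to exist. For strongly convex strain-gradient energies we prove that in three
dimensions they are unique, for arbitrarily large loads and all smooth initial
deformations. Every finite-energy solution is strong at positive times and
cannot branch there. For almost every dead load, all solutions converge
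exponentially to equilibria. The main tool is maximal $L^q$-regularity,
$2<q<\infty$, for gradient flows of convex functionals in a Hilbert metric that
is merely continuous in time.

\bigskip
\noindent AMS Classification: 35A02, 35B40, 35Q74, 47J35, 74D10.

\section{Introduction}

Global existence, uniqueness, and long-time behavior for evolutionary models of
nonlinear elasticity are among the open problems collected by J.M.\,Ball
\cite{Bal02}. Viscosity helps less than one might hope, because a
frame-indifferent viscous stress must depend on the deformation gradient as well
as on its rate \cite{Ant98}. Much is known in one space dimension
\cite{AnB82,MOS14,BaS15}. In higher dimensions, well-posedness has been obtained
for short times \cite{LeM13}, near a stable equilibrium \cite{Pot82}, or by
giving up frame indifference \cite{Tve08}.

For materials of second grade \cite{Tou62}, the existence question was answered
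by M.\,Friedrich and M.\,Kru\v z\'\i k \cite{FrK18} for small data and by
A.\,Mielke and T.\,Roub\'\i\v cek \cite{MiR20} for large data. The central idea
of \cite{MiR20} is to combine the determinant bound of \cite{HeK09} with the
Korn inequality of \cite{Nef02,Pom03}. This makes the viscous dissipation
uniformly equivalent to the squared $H^1$-norm on energy sublevels, so that the
chain rule for convex functionals can be used in $H^1$. The method has since
been applied to self-contact \cite{KrR20}, inertia and fluid-structure
interaction \cite{BKS24}, linearization \cite{BFK23}, nonlinear viscosities
\cite{Mac24}, and numerical schemes \cite{BFH26}. In these works large solutions
are obtained by compactness, and we know of no uniqueness theorem for them in
three dimensions. Concerning long times, the closest result is that of
L.\,Machill \cite{Mac24}, who proves decay for small data and notes the absence
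of multi-dimensional results at large strains.

We address both questions for the quasistatic isothermal model of \cite{MiR20}.
Our additional constitutive assumptions are that the viscosity tensor is locally
Lipschitz and that the strain-gradient energy is strongly convex. No smallness
is assumed. The difficulty and its resolution can be described as follows.

\begin{itemize}
\item[$(\alpha)$] The dissipation metric depends on the deformation $y$.
Therefore the estimate for the difference $z$ of two solutions contains the term
$\int_\varOmega|\nabla\dot y|\,|\nabla z|^2\dd x$. In three dimensions,
Gronwall's lemma then needs $\nabla\dot y\in L^4(0,T;L^2)$, while the energy
provides only $L^2(0,T;L^2)$. The same gap occurs in the uniqueness problem for
the Navier-Stokes equations, cf.\ \cite{Ser63}. Regularity theory in space is of
little help, since we deal with a fourth-order quasilinear system with mixed
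boundary conditions.

\item[$(\beta)$] We close the gap by working in the time variable alone. By the
idea of \cite{MiR20}, each weak solution solves a convex gradient-flow equation
in $H^1$ whose metric is continuous in time in the operator norm. We compare the
chain rule with the subgradient inequality and find that the dissipation rate
dominates its own forward averages, up to a factor close to $1$ and a load term.

\item[$(\gamma)$] This is a one-sided Muckenhoupt condition \cite{Saw86}. As in
\cite{Geh73,BSW92}, it improves integrability, here to every finite exponent. We
obtain maximal $L^q$-regularity, which is classical for $q=2$ \cite{Bre73} and
for linear equations \cite{deS64,PrS01}.

\item[$(\delta)$] Smooth initial data need not satisfy the natural boundary
conditions. They produce an initial layer for which the $L^4$-bound just fails.
There we split the strain rate into a difference quotient, which is controlled
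in $L^\infty(\varOmega)$, and a remainder, which is small in the critical norm.

\item[$(\varepsilon)$] The energy is not assumed analytic, and equilibria are
not known to be smooth. For the long-time behavior we therefore use a
finite-dimensional reduction and the area formula for Lipschitz maps, in the
spirit of the generic results of \cite{FoT77}.
\end{itemize}

Section~\ref{se:Model} introduces the model and states the main results,
Theorems~\ref{th:Main} and \ref{th:Long}. Section~\ref{se:Aux} collects
auxiliary facts. Maximal regularity is proved in Section~\ref{se:MaxReg},
uniqueness in Section~\ref{se:Uni}, and convergence to equilibrium in
Section~\ref{se:Long}, which ends with remarks on what remains open.

\section{Modeling of viscoelastic materials of second grade}\label{se:Model}

Let $\varOmega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain
with boundary $\varGamma$. The body is clamped on a nonempty, relatively open
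part $\GD\subset\varGamma$. We put $I=[0,T]$. For a deformation $y$ we write
$F=\nabla y$ and $C=F^\top F$. The \emph{stored energy} is
\[
\calM(y)=\calH(y)+\int_\varOmega\varphi(\nabla y)\dd x
\quad\text{with}\quad \calH(y)=\int_\varOmega\scrH(\nabla^2y)\dd x,
\]
where $\varphi(F)=\infty$ if $\det F\le0$. The \emph{dissipation potential} has
the density $\frac12\dot C{:}\bbD(C)\dot C$, which is invariant under
time-dependent rotations. The resulting viscous stress is
\[
\bbA(F)\dot F:=2F\,\bbD(F^\top F)\big(F^\top\dot F+\dot F^\top F\big).
\]
Without inertia, the balance of forces reads
\begin{equation}\label{eq:PDE}
\operatorname{div}\big(\bbA(\nabla y)\nabla\dot y+\varphi'(\nabla y)
-\operatorname{div}\scrH'(\nabla^2y)\big)+g=0 .
\end{equation}
It is completed by $y=\id$ on $\GD$, by the natural boundary conditions with a
traction $g_\varGamma$ on $\varGamma\setminus\GD$, and by $y(0)=y_0$.

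We assume that there are $p>d$, $\nu>pd/(p{-}d)$, and $\epsilon>0$ such that
\begin{subequations}\label{ass}
\begin{align}
&\varphi\in C^2(\GL),\qquad
\varphi(F)\ge\epsilon|F|^2+\epsilon(\det F)^{-\nu},\label{ass-phi}\\
&\scrH\in C^1(\R^{d\times d\times d})\text{ is convex},\qquad
\epsilon|G|^p\le\scrH(G)\le\epsilon^{-1}(1+|G|^p),\label{ass-H}\\
&\bbD\text{ is locally Lipschitz, and }\bbD(C)\text{ is symmetric on }
\R^{d\times d}_{\rm sym}\text{ with }\epsilon\le\bbD(C)\le\epsilon^{-1}.
\end{align}
\end{subequations}
For the main results we also require \emph{strong convexity}:
\begin{equation}\label{ass-sc}
G\mapsto\scrH(G)-\tfrac\kappa2|G|^2\quad\text{is convex for some }\kappa>0 .
\end{equation}

Let $\calY_0=\{z\in W^{2,p}(\varOmega;\R^d);\ z|_{\GD}=0\}$,
$\calY=\id+\calY_0$, and
\[
\calY^E=\{y\in\calY;\ \calM(y)\le E\}.
\]
By $V$ we denote the closure of $\calY_0$ in $H^1(\varOmega;\R^d)$, with the
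norm $\|v\|=\|\nabla v\|_{L^2}$. The norm of $V^*$ is $\|\cdot\|_*$. The letter
$K$ stands for constants that may change from line to line. The load is
$\langle\ell,v\rangle=\int_\varOmega g{\cdot}v\dd x
+\int_{\varGamma\setminus\GD}g_\varGamma{\cdot}v\dd S$, or more generally any
function of time with values in $V^*$. For $\calM(y)<\infty$ we define
$\bfA(y):V\to V^*$ and $\bfB(y)\in V^*$ by
\[
\langle\bfA(y)v,w\rangle=\int_\varOmega\bbA(\nabla y)\nabla v{:}\nabla w\dd x,
\qquad
\langle\bfB(y),w\rangle=\int_\varOmega\varphi'(\nabla y){:}\nabla w\dd x,
\]
cf.\ Lemma~\ref{le:Sub}. As in \cite{MiR20}, we extend $\calH$ by $\infty$ to a
convex lower semicontinuous functional on $\id+V$. For $y\in\calY$ and
$\xi\in V^*$ we then have
\begin{equation}\label{eq:subdiff}
\xi\in\pl\calH(y)\quad\Longleftrightarrow\quad
\int_\varOmega\scrH'(\nabla^2y)\Vdots\nabla^2z\dd x=\langle\xi,z\rangle
\ \text{ for all }z\in\calY_0 .
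\end{equation}
In particular, $\pl\calH(y)$ has at most one element. By \eqref{eq:subdiff}, the
following is the usual weak form of \eqref{eq:PDE} and its boundary conditions.

\begin{definition}[Weak solution]
Let $\ell\in L^2(I;V^*)$. A function $y:I\to\calY$ is a \emph{weak solution} if
$y-\id\in H^1(I;V)$, $\sup_{t\in I}\calM(y(t))<\infty$, $y(0)=y_0$, and
\begin{equation}\label{eq:weak}
\bfA(y)\dot y+\pl\calH(y)+\bfB(y)\ni\ell\qquad\text{a.e.\ in }I .
\end{equation}
\end{definition}

Let $\calD$ be the set of all $y\in\calY$ with $\calM(y)<\infty$ and
$\pl\calH(y)\ne\emptyset$. For $y\in\calD$ we put
$\bfS(y)=\pl\calH(y)+\bfB(y)\in V^*$, and we call $y$ an \emph{equilibrium} for
$\ell$ if $\bfS(y)=\ell$. Thus $\calD$ consists of the deformations that some
load holds at rest. Finally, $y_0\in\calY$ is called \emph{regular} if
$\calM(y_0)<\infty$ and
\begin{equation}\label{eq:regular}
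\exists\,K\ \forall\,y\in\calY:\qquad
\calH(y_0)-\calH(y)\le K\|y-y_0\|^{2/3}.
\end{equation}
This is a mild condition, see Example~\ref{ex:Data}.

\begin{theorem}[Well-posedness in three dimensions]\label{th:Main}
Let $d=3$, let \eqref{ass} and \eqref{ass-sc} hold, and consider loads in
$W^{1,1}(I;V^*)$ and initial deformations of finite energy.
\begin{itemize}
\item[\rm(i)] If $y_0$ is regular, there is exactly one weak solution.
\item[\rm(ii)] For $0<s<T$, any two weak solutions $y_1,y_2$ with loads
$\ell_1,\ell_2$ satisfy
\begin{equation}\label{eq:stab}
\|y_1{-}y_2\|_{L^\infty(s,T;H^1)\cap L^2(s,T;H^2)}
\le K\big(\|y_1(s){-}y_2(s)\|+\|\ell_1{-}\ell_2\|_{L^1(s,T;V^*)}\big).
\end{equation}
For a given body, $K$ depends only on $s$, $T$, and bounds for
$\sup_I\calM(y_i)$ and $\|\ell_i\|_{L^4(I;V^*)}$. In particular, weak solutions
do not branch at positive times.
\item[\rm(iii)] For $0<s<T$, every weak solution satisfies
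$\dot y\in L^\infty(s,T;H^1)\cap L^2(s,T;H^2)$.
\end{itemize}
For initial deformations in $\calD$, assertions {\rm(ii)} and {\rm(iii)} hold
with $s=0$. Then $K$ depends also on a bound for $\|\bfS(y_i(0))\|_*$.
\end{theorem}

The proofs of (ii) and of the uniqueness in (i) use only that the loads lie in
$L^q(I;V^*)$ for some $q>4$.

\begin{corollary}[Generic data of finite energy]\label{co:Generic}
Under the assumptions of Theorem~\ref{th:Main}, fix the load. The initial
deformations with a unique weak solution form a dense $G_\delta$-subset of
$\{y_0\in\calY;\ \calM(y_0)<\infty\}$ in the topology of $W^{2,p}$.
\end{corollary}

To give a meaning to ``almost every load'', fix any $\ell_0\in V^*$, any
orthonormal basis $(e_j)$ of $L^2(\varOmega;\R^d)\subset V^*$, and any numbers
$\epsilon_j>0$ with $\sum_j\epsilon_j<\infty$. Let $\mathbb P$ be the law of
$\ell_0+\sum_ja_je_j$, where the $a_j$ are independent and uniformly distributed
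on $[-\epsilon_j,\epsilon_j]$. Thus $\ell_0$ is perturbed by a random body
force, which may be as small as we like.

\begin{theorem}[Approach to equilibrium]\label{th:Long}
Let $d\ge2$, let \eqref{ass} and \eqref{ass-sc} hold, and let $\ell\in V^*$ be
constant in time.
\begin{itemize}
\item[\rm(i)] Every weak solution on $[0,\infty)$ is relatively compact in
$C^1(\overline\varOmega;\R^d)$, and all its limit points for $t\to\infty$ are
equilibria.
\item[\rm(ii)] For $\mathbb P$-almost every $\ell$ the following holds. For
every weak solution $y$ on $[0,\infty)$ there are an equilibrium $y_*$ and
$K,\gamma>0$ such that
\[
\|y(t)-y_*\|_{H^2}+\|y(t)-y_*\|_{C^1}\le K\mathrm e^{-\gamma t}
\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

\begin{example}[\it Admissible materials]
Take a constant $\bbD$ and $\scrH(G)=\frac\kappa2|G|^2+\kappa_1|G|^p$ with
$\kappa,\kappa_1>0$. The quadratic part is the usual strain-gradient term of the
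linear theory. No convexity of any kind is required of $\varphi$. Hence
frame-indifferent multi-well energies for shape-memory alloys are covered, as
are Ogden materials with the growth \eqref{ass-phi}.
\end{example}

\begin{example}[\it Regular initial deformations]\label{ex:Data}
Since $\calH\ge0$, it suffices to check \eqref{eq:regular} for $z=y-y_0$ with
$\|z\|\le1$. Hence every $y_0\in\calD$ is regular, by the subgradient
inequality. This covers a body in equilibrium whose load is suddenly changed.

Next, let $\calM(y_0)<\infty$ and
$\mathfrak h_0:=\scrH'(\nabla^2y_0)\in H^1$. From \eqref{ass-sc}, an integration
by parts, and the trace inequality
$\|w\|_{L^2(\varGamma)}^2\le K\|w\|_{L^2}\|w\|_{H^1}$ we obtain
\begin{align*}
\calH(y_0)-\calH(y)
&\le-\int_\varOmega\mathfrak h_0\Vdots\nabla^2z\dd x
-\tfrac\kappa2\|\nabla^2z\|_{L^2}^2\\
&\le K\|z\|+K\|z\|^{1/2}\|\nabla^2z\|_{L^2}^{1/2}
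-\tfrac\kappa2\|\nabla^2z\|_{L^2}^2\ \le\ K\|z\|^{2/3}.
\end{align*}
Thus, if $\scrH\in C^2$, every $y_0\in\calY\cap H^3\cap W^{2,\infty}$ with
$\min\det\nabla y_0>0$ is regular. No compatibility with the natural boundary
conditions is needed.
\end{example}

\section{Some auxiliary results}\label{se:Aux}

We first recall the tools of \cite{MiR20} and the existence result they yield.
Then we prove a lemma on functions of one variable. Assumption \eqref{ass-sc} is
not used before Section~\ref{se:Uni}.

\subsection{Uniform bounds on energy sublevels}

We use two known facts, valid for every $E>0$. The first is due to Healey and
Kr\"omer \cite{HeK09}, see \cite[Thm.\,3.1]{MiR20}: the set $\calY^E$ is bounded
in $W^{2,p}$, and $\det\nabla y\ge c_E>0$ on $\overline\varOmega$ for all
$y\in\calY^E$. The second is the uniform version \cite[Cor.\,3.4]{MiR20} of
Pompe's Korn inequality \cite{Pom03}:
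\[
\int_\varOmega\big|(\nabla y)^\top\nabla v+(\nabla v)^\top\nabla y\big|^2\dd x
\ge c_E\|v\|^2\qquad\text{for all }y\in\calY^E,\ v\in V .
\]
We also need the Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|z\|_{C^1}\le K\|z\|^\vartheta\|z\|_{W^{2,p}}^{1-\vartheta}
\qquad\text{for }z\in\calY_0,
\end{equation}
which holds with some $\vartheta\in(0,1)$ because $p>d$.

\begin{lemma}[The operators on sublevels]\label{le:Sub}
The set $\calY^E$ is compact in $C^1(\overline\varOmega;\R^d)$, and the
gradients of its elements take values in a compact set $\mathsf F_E\subset\GL$.
There are $c_0,K>0$, depending on $E$, such that for $y,\tilde y\in\calY^E$ the
operator $\bfA(y)$ is symmetric and
\begin{subequations}
\begin{align}
&c_0\|v\|^2\le\langle\bfA(y)v,v\rangle\le c_0^{-1}\|v\|^2
\quad\text{for }v\in V,\label{eq:coerc}\\
&\|\bfA(y)-\bfA(\tilde y)\|_{\mathcal L(V,V^*)}\le K\|y-\tilde y\|^\vartheta,
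\label{eq:Acont}\\
&\|\bfB(y)\|_*\le K,\qquad\|\bfB(y)-\bfB(\tilde y)\|_*\le K\|y-\tilde y\|.
\label{eq:BLip}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The first sentence follows from the Healey-Kr\"omer bounds, the compact
embedding $W^{2,p}\subset C^1$, and the weak lower semicontinuity of $\calM$.
Symmetry and \eqref{eq:coerc} follow from Korn's inequality and
\[
\bbA(F)U{:}\tilde U=\bbD(C)(F^\top U{+}U^\top F){:}
(F^\top\tilde U{+}\tilde U^\top F).
\]
The locally Lipschitz functions $\bbA$ and $\varphi'$ are bounded and Lipschitz
on $\mathsf F_E$. Together with \eqref{eq:GN}, this gives the other estimates.
\end{proof}

\subsection{Chain rule, energy balance, and existence}

Let $\calJ$ be proper, convex, and lower semicontinuous on a Hilbert space $V$.
Suppose that $u\in H^1(I;V)$, $\xi\in L^2(I;V^*)$, and $\xi\in\pl\calJ(u)$ a.e.
By \cite[Lem.\,3.3]{Bre73}, the function $\calJ\circ u$ is then absolutely
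continuous and
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\calJ(u)=\langle\xi,\dot u\rangle
\qquad\text{a.e.\ in }I .
\end{equation}
We apply this to $\calH$ and use the pointwise chain rule for $\varphi$. It
follows that every weak solution satisfies the \emph{energy balance}
\begin{equation}\label{eq:EB}
\calM(y(t))+\int_0^t\langle\bfA(y)\dot y,\dot y\rangle\dd t'
=\calM(y_0)+\int_0^t\langle\ell,\dot y\rangle\dd t' .
\end{equation}
The next result is essentially \cite[Cor.\,2.3]{MiR20}. We include a short proof
for our class of domains and loads.

\begin{proposition}[Existence]\label{pr:Exist}
If $\calM(y_0)<\infty$ and $\ell\in W^{1,1}(I;V^*)$, a weak solution exists. All
weak solutions stay in a sublevel determined by bounds for $\calM(y_0)$ and
$\|\ell\|_{W^{1,1}(I;V^*)}$.
\end{proposition}

\begin{proof}
For the second assertion, integrate the last term of \eqref{eq:EB} by parts and
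use $\|y-\id\|^2\le K(1+\calM(y))$. It therefore suffices to construct a
solution for $y_0\in\calY^E$ up to a time $T_*$ that depends only on $E$ and
$\|\ell\|_{L^\infty(I;V^*)}$.

For $\tau>0$ we solve successively, on the intervals $[k\tau,(k{+}1)\tau]$,
\[
\bfA(y_\tau(k\tau))\dot y_\tau+\pl\calH(y_\tau)\ni\ell-\bfB(y_\tau(k\tau)).
\]
This is a convex gradient flow in a fixed Hilbert metric. By
\cite[Thm.\,3.6]{Bre73} it has an $H^1$-solution, provided that the nodal values
lie in $\calY^{E+1}$. As long as they do, \eqref{eq:chain} gives
\[
\calH(y_\tau(t))+\frac{c_0}2\int_0^t\|\dot y_\tau\|^2\dd t'\le\calH(y_0)+Kt .
\]
With \eqref{eq:GN} we get $\|y_\tau(t)-y_0\|_{C^1}\le Kt^{\vartheta/2}$. Hence
$y_\tau(t)\in\calY^{E+1}$ for $t\le T_*$, with $T_*$ as required. Along a
subsequence, $y_\tau\to y$ in $C([0,T_*];C^1)$ and
$\dot y_\tau\rightharpoonup\dot y$ in $L^2(0,T_*;V)$. Lemma~\ref{le:Sub} and the
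strong-weak closedness of $\pl\calH$ in $L^2(0,T_*;V)\times L^2(0,T_*;V^*)$ give
\eqref{eq:weak}.
\end{proof}

\subsection{A one-sided reverse H\"older inequality}

The following variant of Gehring's lemma \cite{Geh73} reflects the fact that a
Muckenhoupt constant close to $1$ gives a large exponent, cf.\ \cite{BSW92}.

\begin{lemma}[Higher integrability]\label{le:Gehring}
Let $r>1$, $\rho>0$, and $b=a+3\rho$. Let $X\in L^1(a,b)$ and $Y\in L^r(a,b)$ be
non-negative, and put
\[
M(t)=\sup_{0<h\le b-t}\ \frac1h\int_t^{t+h}X\dd t' .
\]
If $(1-\frac1{2r})M\le X+Y$ a.e.\ in $(a,b)$, then
\[
\int_{a+\rho}^bX^r\dd t\le K_r\,\rho^{1-r}\Big(\int_a^{a+\rho}X\dd t\Big)^r
+K_r\int_a^bY^r\dd t .
\]
\end{lemma}

\begin{proof}
Since $M\le2(X+Y)$, we can choose $t_*\in(a,a{+}\rho)$ with
\begin{equation}\label{eq:lambda0}
\lambda_0:=M(t_*)\le\frac2\rho\int_a^{a+\rho}(X+Y)\dd t .
\end{equation}
The function $M$ is lower semicontinuous, so the sets
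$O_\lambda=\{t\in(t_*,b);\ M(t)>\lambda\}$ are open. Let $\lambda\ge\lambda_0$
and let $(\alpha,\beta)$ be a component of $O_\lambda$. Then
$M(\alpha)\le\lambda$, and hence
$\int_\alpha^\beta X\dd t\le\lambda(\beta-\alpha)$. Summing over the components
and using the hypothesis, we find
\[
\Big(1-\frac1{2r}\Big)\int_{O_\lambda}M\dd t
\le\lambda|O_\lambda|+\int_{O_\lambda}Y\dd t .
\]
Multiply by $(r{-}1)\lambda^{r-2}$ and integrate over $\lambda\in(\lambda_0,L)$.
With $O=O_{\lambda_0}$ and $M_L=\min\{M,L\}$, Fubini's theorem gives
\[
\Big(1-\frac1{2r}\Big)\int_OM\big(M_L^{r-1}-\lambda_0^{r-1}\big)\dd t
\le\Big(1-\frac1r\Big)\int_OM_L^r\dd t+\int_OYM_L^{r-1}\dd t .
\]
On the left we replace $M$ by the smaller function $M_L$ and obtain
\[
\frac1{2r}\int_OM_L^r\dd t
\le\int_O\big(\lambda_0^{r-1}M_L+YM_L^{r-1}\big)\dd t .
\]
Young's inequality and the limit $L\to\infty$ yield
$\int_OM^r\dd t\le K_r\int_O(\lambda_0^r+Y^r)\dd t$. Moreover, $M\le\lambda_0$
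on $(t_*,b)\setminus O$, and $X\le M$ almost everywhere. The assertion now
follows from \eqref{eq:lambda0} and Jensen's inequality.
\end{proof}

\section{Maximal regularity for a time-dependent metric}\label{se:MaxReg}

In the next two results $V$ may be any Hilbert space and $\calJ$ any proper,
convex, lower semicontinuous functional on $V$. Let $A:I\to\mathcal L(V,V^*)$ be
norm continuous, with $A(t)$ symmetric and
$c_0\|v\|^2\le\langle A(t)v,v\rangle\le c_0^{-1}\|v\|^2$. For every $\delta>0$
there is then $h_\delta>0$ such that
\begin{equation}\label{eq:hdelta}
\langle A(t)v,v\rangle\le(1+\delta)\langle A(t')v,v\rangle
\qquad\text{for }v\in V\text{ and }|t-t'|\le h_\delta .
\end{equation}
We consider $u\in H^1(I;V)$ and $f\in L^2(I;V^*)$ with
\begin{equation}\label{eq:abstract}
A(t)\dot u(t)+\pl\calJ(u(t))\ni f(t)\qquad\text{a.e.\ in }I,
\end{equation}
and we abbreviate
\[
X(t)=\langle A(t)\dot u(t),\dot u(t)\rangle,\qquad
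X_h(t)=\frac1h\int_t^{t+h}\!X\dd t',\qquad
D_hu(t)=\frac{u(t{+}h)-u(t)}h .
\]
If $A$ and $f$ are constant, then $X$ is nonincreasing \cite{Bre73}. The next
lemma retains an averaged form of this fact without differentiating $A$ or $f$.
Its second term measures the time regularity of $\dot u$; compare \cite{Sav96}
for Besov estimates for evolution inequalities.

\begin{lemma}[Forward averages of the dissipation]\label{le:Forward}
Let $0<\delta<\frac12$. For a.a.\ $t\in I$ and all
$0<h\le\min\{h_\delta,T{-}t\}$ we have
\begin{equation}\label{eq:forward}
(1{-}2\delta)X_h(t)+c_0\|\dot u(t)-D_hu(t)\|^2
\le X(t)+\frac1{\delta c_0h}\int_t^{t+h}\!\|f(t')-f(t)\|_*^2\dd t' .
\end{equation}
\end{lemma}

\begin{proof}
Let \eqref{eq:abstract} hold at $t$. The chain rule \eqref{eq:chain} and the
subgradient inequality at $u(t)$ give
\[
\int_t^{t+h}\!\big(\langle f,\dot u\rangle-X\big)\dd t'
=\calJ(u(t{+}h))-\calJ(u(t))
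\ge h\,\big\langle f(t)-A(t)\dot u(t),D_hu(t)\big\rangle .
\]
After rearranging, this reads
\begin{equation}\label{eq:secant}
2X_h(t)\le2\langle A(t)\dot u(t),D_hu(t)\rangle
+\frac2h\int_t^{t+h}\langle f(t')-f(t),\dot u(t')\rangle\dd t' .
\end{equation}
Write $|v|_t^2=\langle A(t)v,v\rangle$. The first term on the right equals
\[
X(t)+|D_hu(t)|_t^2-|\dot u(t)-D_hu(t)|_t^2 .
\]
Jensen's inequality and \eqref{eq:hdelta} imply
$|D_hu(t)|_t^2\le(1{+}\delta)X_h(t)$. In the last term of \eqref{eq:secant} we
use
\[
2\langle f(t')-f(t),\dot u(t')\rangle
\le\delta X(t')+(\delta c_0)^{-1}\|f(t')-f(t)\|_*^2 .
\]
Inserting these relations into \eqref{eq:secant} gives \eqref{eq:forward}.
\end{proof}

\begin{theorem}[Maximal $L^q$-regularity]\label{th:MaxReg}
Let $2<q<\infty$ and $f\in L^q(I;V^*)$. There is $K=K(q,c_0)$ such that
\begin{equation}\label{eq:maxreg}
\int_{a+\rho}^{a+3\rho}\|\dot u\|^q\dd t
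\le K\rho^{1-q/2}\Big(\int_a^{a+\rho}\|\dot u\|^2\dd t\Big)^{q/2}
+K\int_a^{a+3\rho}\|f\|_*^q\dd t
\end{equation}
whenever $[a,a{+}3\rho]\subset I$ and $0<3\rho\le h_{1/(2q)}$. In particular,
$\dot u\in L^q(s,T;V)$ for every $s>0$. If $\pl\calJ(u(0))\ne\emptyset$, then
$\dot u\in L^q(I;V)$.
\end{theorem}

\begin{proof}
Put $r=q/2$, $\delta=1/(4r)$, $b=a+3\rho$, and
\[
Y(t)=\frac2{\delta c_0}\Big(\|f(t)\|_*^2
+\sup_{0<h\le b-t}\frac1h\int_t^{t+h}\|f\|_*^2\dd t'\Big).
\]
The Hardy-Littlewood maximal theorem gives
$\int_a^bY^r\dd t\le K\int_a^b\|f\|_*^q\dd t$. Taking the supremum over $h$ in
\eqref{eq:forward} yields the hypothesis of Lemma~\ref{le:Gehring}, and
\eqref{eq:maxreg} follows. For small $\rho$, finitely many intervals
$[a{+}\rho,a{+}3\rho]$ cover $[s,T]$. Finally, if $\xi_0\in\pl\calJ(u(0))$, we
extend $(u,A,f)$ to $[-1,0)$ by the constant $(u(0),A(0),\xi_0)$ and apply the
result on $[-1,T]$.
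\end{proof}

We now return to the viscoelastic body.

\begin{corollary}[Integrability of the strain rate]\label{co:Rate}
Let $d\ge2$, let \eqref{ass} hold, and let $\ell\in L^q(I;V^*)$ with
$2<q<\infty$. Every weak solution with values in $\calY^E$ fits into the above
setting with
\[
u=y-\id,\qquad\calJ=\calH(\id+\cdot\,),\qquad A(t)=\bfA(y(t)),\qquad
f=\ell-\bfB(y).
\]
For $s>0$, the norm $\|\dot y\|_{L^q(s,T;V)}$ is bounded in terms of $q$, $s$,
$T$, $E$, and $\|\ell\|_{L^q(I;V^*)}$.
\end{corollary}

\begin{proof}
By \eqref{eq:EB} and \eqref{eq:coerc} we have $\|\dot y\|_{L^2(I;V)}\le K$.
Hence \eqref{eq:Acont} gives
$\|A(t)-A(t')\|_{\mathcal L(V,V^*)}\le K|t-t'|^{\vartheta/2}$, which bounds
$h_\delta$ from below. By \eqref{eq:BLip}, $f$ is bounded in $L^q(I;V^*)$. So
Theorem~\ref{th:MaxReg} applies, with constants as stated.
\end{proof}

\section{Stability and uniqueness in three dimensions}\label{se:Uni}

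In this section $d=3$, and both \eqref{ass} and \eqref{ass-sc} hold. We first
estimate the difference of two solutions. The functions $b_i$ below will be
needed only near $t=0$.

\begin{lemma}[Difference of two solutions]\label{le:Diff}
Let $y_1,y_2$ be weak solutions with values in $\calY^E$ and loads
$\ell_1,\ell_2$. Put $z=y_1-y_2$ and $N=\langle\bfA(y_1)z,z\rangle$. Then $N$ is
absolutely continuous. There is $K_1=K_1(E)$ such that, for a.a.\ $t$ and all
$b_1,b_2\in\calY_0$,
\begin{equation}\label{eq:diff}
\begin{aligned}
&\dot N+\kappa\|\nabla^2z\|_{L^2}^2
\le K_1\varLambda N+K_1\|\ell_1-\ell_2\|_*\sqrt N\\
&\text{with}\quad
\varLambda=1+\sum_{i=1}^2\big(\|\nabla b_i\|_{L^\infty}
+\|\dot y_i-b_i\|^4\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The functions $\nabla y_1$ and $\nabla z$ are bounded and lie in $H^1(I;L^2)$,
and $\bbA$ is Lipschitz on $\mathsf F_E$. Differentiating in $t$ for a.a.\ $x$
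shows that $N$ is absolutely continuous with
\[
\dot N\le2\langle\bfA(y_1)\dot z,z\rangle
+K\int_\varOmega|\nabla\dot y_1||\nabla z|^2\dd x .
\]
We subtract the two equations \eqref{eq:weak} and test by $z(t)\in\calY_0$.
Using \eqref{eq:subdiff}, \eqref{ass-sc}, and \eqref{eq:BLip}, we get
\[
\langle\bfA(y_1)\dot z,z\rangle+\kappa\|\nabla^2z\|_{L^2}^2
\le K\int_\varOmega|\nabla\dot y_2||\nabla z|^2\dd x+K\|z\|^2
+\|\ell_1-\ell_2\|_*\|z\| .
\]
For $d=3$ we have
$\|\nabla z\|_{L^4}^2\le K\|z\|^{1/2}(\|z\|+\|\nabla^2z\|_{L^2})^{3/2}$. Hence,
for every $\varepsilon>0$,
\begin{align*}
\int_\varOmega|\nabla\dot y_i||\nabla z|^2\dd x
&\le\|\nabla b_i\|_{L^\infty}\|z\|^2+\|\dot y_i-b_i\|\,\|\nabla z\|_{L^4}^2\\
&\le\varepsilon\|\nabla^2z\|_{L^2}^2+K_\varepsilon\varLambda\|z\|^2 .
\end{align*}
We choose $\varepsilon$ small and use $c_0\|z\|^2\le N$.
\end{proof}

For regular data, our estimates bound $\int_\tau^{2\tau}\|\dot y\|^4\dd t$
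uniformly in $\tau$, but the bound is not small. Subtracting a difference
quotient makes it small.

\begin{proposition}[The initial layer]\label{pr:Layer}
Let $y$ be a weak solution with regular $y_0$ and with $\ell\in L^q(I;V^*)$,
$4<q<\infty$. There is $K_2$ such that, for every $\eta\in(0,1)$,
\[
\limsup_{\tau\to0}\int_\tau^{2\tau}\Big(\|\nabla D_{\eta\tau}y\|_{L^\infty}
+\|\dot y-D_{\eta\tau}y\|^4\Big)\dd t\le K_2\,\eta^{1-4/q}.
\]
\end{proposition}

\begin{proof}
We use the notation of Corollary~\ref{co:Rate} and put $h=\eta\tau$. The
constants below do not depend on $\eta$, $\tau$, or $\delta$.

\STEP{Step 1: Critical bounds.}
Let $W(t)=\int_0^tX\dd t'$, so that $\|y(t)-y_0\|^2\le tW(t)/c_0$. By
\eqref{eq:chain} and \eqref{eq:regular},
\begin{align*}
W(t)&=\calH(y_0)-\calH(y(t))+\int_0^t\langle f,\dot y\rangle\dd t'\\
&\le K\big(tW(t)\big)^{1/3}+\tfrac12W(t)+K\int_0^t\|f\|_*^2\dd t' .
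\end{align*}
The last integral is at most $Kt^{1-2/q}\le Kt^{1/2}$. Young's inequality gives
the first of the bounds
\begin{equation}\label{eq:critical}
W(t)\le Kt^{1/2},\qquad\int_\tau^{3\tau}\|\dot y\|^q\dd t\le K\tau^{1-q/4}.
\end{equation}
The second follows for small $\tau$ from \eqref{eq:maxreg} with $a=0$ and
$\rho=\tau$. Since $D_hy$ is an average of $\dot y$, we also have
\begin{equation}\label{eq:restq}
\int_\tau^{2\tau}\|\dot y-D_hy\|^q\dd t\le K\tau^{1-q/4}.
\end{equation}

\STEP{Step 2: Smallness of the remainder.}
Fix $\delta\in(0,\frac12)$ and let $\tau\le h_\delta$. We integrate
\eqref{eq:forward} over $(\tau,2\tau)$. Fubini's theorem gives
$\int_\tau^{2\tau}X_h\dd t\ge\int_{\tau+h}^{2\tau}X\dd t$, and therefore
\begin{align*}
c_0\int_\tau^{2\tau}\|\dot y-D_hy\|^2\dd t
&\le\int_\tau^{\tau+h}X\dd t+2\delta W(2\tau)
+\frac4{\delta c_0}\int_\tau^{3\tau}\|f\|_*^2\dd t\\
&\le K\tau^{1/2}\big(\eta^{1-2/q}+\delta+\delta^{-1}\tau^{1/2-2/q}\big).
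\end{align*}
The second line uses \eqref{eq:critical} and H\"older's inequality. Letting
first $\tau\to0$ and then $\delta\to0$, we obtain
\begin{equation}\label{eq:rest2}
\limsup_{\tau\to0}\ \tau^{-1/2}\int_\tau^{2\tau}\|\dot y-D_hy\|^2\dd t
\le K\eta^{1-2/q}.
\end{equation}
Now write $4=2\mu+q(1{-}\mu)$ with $\mu=(q{-}4)/(q{-}2)$, and interpolate
between \eqref{eq:rest2} and \eqref{eq:restq}. The powers of $\tau$ cancel,
because $\frac\mu2+(1{-}\mu)(1{-}\frac q4)=0$. Since
$\mu(1{-}\frac2q)=1{-}\frac4q$, we find
\[
\limsup_{\tau\to0}\int_\tau^{2\tau}\|\dot y-D_hy\|^4\dd t\le K\eta^{1-4/q}.
\]

\STEP{Step 3: The difference quotient.}
By \eqref{eq:GN} we have $\|y(t{+}h)-y(t)\|_{C^1}\le Kh^{\vartheta/2}$. Hence
$\int_\tau^{2\tau}\|\nabla D_hy\|_{L^\infty}\dd t\le K\eta^{-1}\tau^{\vartheta/2}$,
which tends to $0$ for fixed $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
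Existence was shown in Proposition~\ref{pr:Exist}. Loads in $W^{1,1}(I;V^*)$ are
bounded, so they lie in every $L^q(I;V^*)$.

\STEP{Step 1: Stability.}
We use \eqref{eq:diff} with $b_1=b_2=0$. Corollary~\ref{co:Rate} with $q=4$
bounds $\varLambda$ in $L^1(s,T)$. Gronwall's lemma then gives
\[
\sup_{[s,T]}\sqrt N\le K\big(\sqrt{N(s)}+\|\ell_1-\ell_2\|_{L^1(s,T;V^*)}\big).
\]
Integrating \eqref{eq:diff} bounds $\nabla^2z$ in $L^2(s,T;L^2)$ in the same
way. This proves (ii).

\STEP{Step 2: Uniqueness.}
Let $y_1,y_2$ have the same load and the same regular initial value. Choose
$\eta$ so small that $2K_1K_2\eta^{1-4/q}<\log\frac32$, where $K_2$ serves for
both solutions. On $(\tau,2\tau)$ we use \eqref{eq:diff} with
$b_i=D_{\eta\tau}y_i(t)$. By Proposition~\ref{pr:Layer} there is $\tau_0>0$ with
\[
N(2\tau)\le\tfrac32N(\tau)\qquad\text{for all }0<\tau\le\tau_0 .
\]
On the other hand, $z(0)=0$ and $\dot z\in L^2(I;V)$ imply $N(t)\le Kt$. For
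$\tau\le\tau_0$ we conclude that
\[
N(\tau)\le(\tfrac32)^jN(2^{-j}\tau)\le K(\tfrac34)^j\tau\ \to\ 0
\qquad\text{as }j\to\infty .
\]
So $y_1=y_2$ on $[0,\tau_0]$, and by Step~1 on all of $I$. This proves (i).

\STEP{Step 3: Regularity.}
Choose $s'\in(0,s)$ at which $y$ is differentiable in $V$. We repeat Step~1 on
$[s',T{-}h]$ for $y_1=y(\cdot+h)$ and $y_2=y$. The $L^1$-norm of $\varLambda$ is
bounded uniformly in $h$. Moreover, $\|z(s')\|\le Kh$ and
$\|\ell(\cdot+h)-\ell\|_{L^1}\le Kh$, since $\ell$ has bounded variation.
Dividing by $h$ and letting $h\to0$ gives (iii).

\STEP{Step 4: Data in $\calD$.}
If $y_0\in\calD$, we set $y(t)=y_0$ and $\ell(t)=\bfS(y_0)$ for $-1\le t<0$.
This is a weak solution on $[-1,T]$ with a load of bounded variation. Steps~1
and~3 apply to it and yield the assertions for $s=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:Generic}]
By the Healey-Kr\"omer bound, $\{\calM<\infty\}$ is open in $\calY$, and $\calM$
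is continuous on it. Let $\mathcal Z_k$ consist of those $y_0$ in this set that
admit two weak solutions with $\max_I\|y_1-y_2\|\ge1/k$. The energy bound and
the limit passage in the proof of Proposition~\ref{pr:Exist} show that
$\mathcal Z_k$ is relatively closed. So uniqueness holds exactly on a
$G_\delta$-set. This set contains $\calD$, and it remains to show that $\calD$
is dense.

Given $y_0$, let $y^j$ minimize $\calH(y)+\frac j2\|y-y_0\|^2$. Then
$\pl\calH(y^j)\ne\emptyset$ and $y^j\rightharpoonup y_0$ in $W^{2,p}$. Hence
$y^j\to y_0$ in $C^1$, and $y^j\in\calD$ for large $j$. Minimality,
\eqref{ass-sc}, and lower semicontinuity give
\[
\tfrac\kappa2\|\nabla^2(y^j-y_0)\|_{L^2}^2\le\calH(y_0)-\calH(y^j)\to0 .
\]
Thus the non-negative functions $\scrH(\nabla^2y^j)$ converge in measure to
$\scrH(\nabla^2y_0)$, and their integrals converge to $\calH(y_0)$. They
therefore converge in $L^1$. By \eqref{ass-H} and Vitali's theorem,
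$y^j\to y_0$ in $W^{2,p}$.
\end{proof}

\section{The limit $t\to\infty$}\label{se:Long}

Now $d\ge2$ is arbitrary, \eqref{ass} and \eqref{ass-sc} hold, and $\ell$ is
constant. The graph of $\bfS$ over $\calD\cap\calY^E$ is closed in
$(\id+V)\times V^*$, by \eqref{eq:BLip} and the closedness of $\pl\calH$. We
call a load $\ell$ \emph{nondegenerate at level $E$} if, for every equilibrium
$y_*\in\calY^E$, there are $K,\rho>0$ such that
\begin{equation}\label{eq:nondeg}
\|y-y_*\|\le K\|\bfS(y)-\ell\|_*\qquad
\text{for all }y\in\calD\cap\calY^E\text{ with }\|y-y_*\|\le\rho .
\end{equation}

\begin{proposition}[Generic loads]\label{pr:Sard}
$\mathbb P$-almost every load is nondegenerate at all levels $E\in\mathbb N$.
\end{proposition}

\begin{proof}
It suffices to treat one level $E$.

\STEP{Step 1: Reduction to finite dimensions.}
Choose $\tilde\varphi\in C^2_{\rm c}(\R^{d\times d})$ equal to $\varphi$ near
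$\mathsf F_E$, and let $L=\sup|\tilde\varphi''|$. Let $P_n$ be the
$L^2$-orthogonal projection onto $Z_n=\operatorname{span}\{e_1,\dots,e_n\}$. We
claim that, for some $n$,
\begin{equation}\label{eq:Ehrling}
(L+1)\|u\|^2\le\kappa\|\nabla^2u\|_{L^2}^2+n\|P_nu\|_{L^2}^2
\qquad\text{for all }u\in\calY_0 .
\end{equation}
Otherwise there are $u_n$ with $\|u_n\|=1$, bounded in $H^2$, and with
$P_nu_n\to0$ in $L^2$. A subsequence converges in $V$. Its limit has norm $1$
and is orthogonal to all $e_j$, which is impossible.

By \eqref{ass-sc} and \eqref{eq:Ehrling}, the lower semicontinuous functional
\[
\mathcal G(u)=\calH(\id+u)+\int_\varOmega\tilde\varphi\big(\nabla(\id+u)\big)\dd x
+\frac n2\|P_nu\|_{L^2}^2
\]
remains convex on $V$ after subtracting $\frac12\|u\|^2$. Hence
$R=(\pl\mathcal G)^{-1}:V^*\to V$ is everywhere defined and $1$-Lipschitz. For
$y=\id+u\in\calD\cap\calY^E$ we have
\begin{equation}\label{eq:resolvent}
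u=R\big(\bfS(y)+nP_nu\big).
\end{equation}

\STEP{Step 2: Regular values.}
Fix $\hat\ell\in V^*$ and define the Lipschitz map
\[
\varPsi:Z_n\to Z_n,\qquad\varPsi(m)=m-nP_nR(\hat\ell+m).
\]
By Rademacher's theorem and the area formula, Lebesgue-almost every $a\in Z_n$
has the following property: at each point of $\varPsi^{-1}(a)$, the map
$\varPsi$ is differentiable with invertible derivative. We show that
$\ell=\hat\ell+a$ is then nondegenerate at level $E$.

For $y=\id+u\in\calD\cap\calY^E$ put $m=a+nP_nu$ and $\sigma=\bfS(y)-\ell$. By
\eqref{eq:resolvent},
\[
u=R(\hat\ell+m+\sigma)\qquad\text{and so}\qquad
|\varPsi(m)-a|=n\big|P_n\big(u-R(\hat\ell+m)\big)\big|\le K\|\sigma\|_* .
\]
For an equilibrium $y_*\in\calY^E$ we have $\sigma=0$, so its point $m_*$ lies
in $\varPsi^{-1}(a)$. If $\|y-y_*\|$ is small, then $m$ is close to $m_*$.
Invertibility of $\varPsi'(m_*)$ then gives
$|m-m_*|\le K|\varPsi(m)-a|\le K\|\sigma\|_*$. Since $R$ is Lipschitz, we obtain
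\eqref{eq:nondeg}.

\STEP{Step 3: Measurability.}
A load $\ell$ is degenerate at level $E$ if and only if the graph of $\bfS$ over
$\calD\cap\calY^E$ contains points $(y_*,\ell)$ and $(y_k,\ell_k)$,
$k\in\mathbb N$, with
\[
k\|\ell_k-\ell\|_*<\|y_k-y_*\|\le1/k .
\]
The set of degenerate loads is therefore a projection of a Borel subset of a
Polish space. Hence it is analytic and universally measurable. By Step~2 it
meets each affine space $\hat\ell+Z_n$ in a Lebesgue null set. Fubini's theorem
shows that it is $\mathbb P$-null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Long}]
Put $\calE(y)=\calM(y)-\langle\ell,y-\id\rangle$ and
$X=\langle\bfA(y)\dot y,\dot y\rangle$.

\STEP{Step 1: Limit points.}
By \eqref{eq:EB} we have $\frac{\mathrm d}{\mathrm dt}\calE(y)=-X$. Together
with \eqref{ass-phi}, this shows that $y$ stays in some $\calY^E$,
$E\in\mathbb N$, and that $X\in L^1(0,\infty)$. Relative compactness follows
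from Lemma~\ref{le:Sub}. For a.a.\ $t$, equation \eqref{eq:weak} gives
\begin{equation}\label{eq:slope}
y(t)\in\calD\qquad\text{and}\qquad\|\bfS(y(t))-\ell\|_*^2\le KX(t).
\end{equation}
Let $t_k\to\infty$ and $y(t_k)\to y_*$ in $C^1$. Since
$\int_{t_k}^{t_k+1}X\dd t\to0$, we can move $t_k$ within $[t_k,t_k{+}1]$,
without changing the limit, so that \eqref{eq:slope} holds at $t_k$ and
$X(t_k)\to0$. Closedness of the graph gives $\bfS(y_*)=\ell$. This proves (i).

\STEP{Step 2: A gradient inequality.}
Let $\ell$ be as in Proposition~\ref{pr:Sard}. Assumption \eqref{ass-sc} and
Taylor's estimate for $\varphi$ on the compact set $\mathsf F_E$ give
\begin{equation}\label{eq:semiconvex}
\calE(\tilde y)\ge\calE(\hat y)+\langle\bfS(\hat y)-\ell,\tilde y-\hat y\rangle
+\tfrac\kappa2\|\nabla^2(\tilde y-\hat y)\|_{L^2}^2-K\|\tilde y-\hat y\|^2
\end{equation}
for $\hat y\in\calD\cap\calY^E$ and $\tilde y\in\calY^E$. Applying this to
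$y(t_k)$ and $y_*$ in both orders, we see that $H(t):=\calE(y(t))-\calE(y_*)$
decreases to $0$. Next take $\hat y=y(t)$ and $\tilde y=y_*$, and use
\eqref{eq:nondeg} and \eqref{eq:slope}. We obtain
\begin{equation}\label{eq:Loj}
H\le KX=-K\dot H\qquad\text{for a.a.\ $t$ with }\|y(t)-y_*\|\le\rho .
\end{equation}

\STEP{Step 3: Convergence.}
We conclude by the argument of {\L}ojasiewicz and Simon \cite{Sim83}. If $H$
vanishes at some time, then $y$ is constant afterwards and we are done.
Otherwise \eqref{eq:Loj} implies
\[
\|\dot y\|\le KX/\sqrt H=-2K\frac{\mathrm d}{\mathrm dt}\sqrt H
\]
as long as $\|y-y_*\|\le\rho$. Choose $k$ such that
$\|y(t_k)-y_*\|+2K\sqrt{H(t_k)}<\rho$. Then $y$ cannot leave the ball of radius
$\rho$ after time $t_k$. Hence $H$ decays exponentially by \eqref{eq:Loj}, and
$\|y(t)-y_*\|\le2K\sqrt{H(t)}$ for $t\ge t_k$. Decay in $C^1$ follows from
\eqref{eq:GN}. Decay in $H^2$ follows from \eqref{eq:semiconvex} with
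$\hat y=y_*$ and $\tilde y=y(t)$.
\end{proof}

\begin{remark}[\it Thermal coupling]
Consider the thermoviscoelastic system of \cite{MiR20} with a viscosity tensor
that does not depend on temperature. Under the assumptions made there, the
thermal stress is bounded and can be regarded as part of the load. So
Corollary~\ref{co:Rate} applies to the solutions constructed there, and their
viscous heat production lies in $L^r(s,T;L^1(\varOmega))$ for all $r<\infty$ and
$s>0$. We do not claim uniqueness for the coupled system.
\end{remark}

\begin{remark}[\it What remains open]
Corollary~\ref{co:Rate} needs only convexity of $\scrH$, but
Theorems~\ref{th:Main} and \ref{th:Long}(ii) use \eqref{ass-sc}. They do not
cover the degenerate choice $\scrH(G)=|G|^p$. For finite-energy data that
violate \eqref{eq:regular} and lie outside the residual set of
Corollary~\ref{co:Generic}, we have not excluded branching at the single time
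$t=0$. Finally, Lemmas~\ref{le:Forward} and \ref{le:Diff} rest on the
gradient-flow structure, and their proofs do not apply in the presence of
inertia.
\end{remark}

\end{document}
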